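\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\bp}{\mathbf p}
\newcommand{\bX}{\mathbf X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{An integral test for the recurrence of a random flight process in a gravitational field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
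\maketitle

\begin{abstract}
We determine when the random flight process describing a dilute Lorentz gas in a gravitational field is recurrent. If the scatterer density at depth $y$ is $h(y)$, then the vertical component is neighborhood recurrent when $\int^\infty h(y)y^{-(d-1)/2}dy=\infty$ and transient otherwise. The density need not be continuous, monotone or positive, and the hard sphere reflection law is allowed in every dimension $d$. In particular, this settles the critical case left open by Burdzy and Rizzolo. We also compute reciprocal crossing probabilities up to an error that is bounded uniformly in $h$, and we give necessary and sufficient conditions for recurrence in a general vertical field and for recurrence of the full trajectory.
\end{abstract}

\section{Introduction}

We study a particle that falls under gravity and is deflected at random, without loss of energy, at a rate that depends on its depth. Processes of this kind describe the Lorentz gas with Poisson scatterers in the Boltzmann-Grad limit \cite{S78}. Gravity favors escape, while a dense medium impedes it, and the question is whether the particle keeps climbing back towards its initial height. We answer this question for every density profile with locally bounded collision rate.

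Ravishankar and Triolo \cite{RT99} obtained a diffusion limit for this process when the density is constant, and Chernov and Dolgopyat \cite{CD09} proved recurrence of the height for the planar periodic Galton board. The closest work to ours is that of Burdzy and Rizzolo \cite{BR}. They treat uniform reflection directions and the densities $h(y)=cy^\lambda$, $\lambda\ge0$. Their Theorem 1.1 states that the vertical component is neighborhood recurrent if $d\le3$ or $\lambda>(d-3)/2$, and transient if $\lambda<(d-3)/2$. They leave open the case $d\ge4$, $\lambda=(d-3)/2$. They also expect the same qualitative behavior for reflection from hard spheres, which is uniform only for $d=3$. For smooth densities that are not powers, \cite{BR} and the subsequent paper of Hening, Rizzolo and Wayman \cite{HRW} on central fields prove diffusion approximations. Such approximations do not decide whether the flight process itself is recurrent.

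\subsection{The model}

We describe a point $\bx\in\R^d$ by its horizontal part $x\in\R^{d-1}$ and its depth $y=-x_d$. Let $\sigma$ be the uniform probability measure on the unit sphere $\bS^{d-1}$. The downward component of a direction $\bu\in\bS^{d-1}$ is denoted by $\mu=-u_d$.

The particle is released from rest at the origin. Its position is $\bX(t)$ and its depth is $Y(t)$. Energy is conserved, so its speed is a function $v(y)$ of its depth, and between collisions it has downward acceleration $(v^2/2)'(y)$. The \emph{gravitational case} is $v(y)=\sqrt{2gy}$ with $g>0$. More generally, we allow any $v$ with
\[
v^2\in C^2[0,\infty),\qquad v(0)=0,\qquad (v^2)'(0)>0,\qquad v>0\text{ on }(0,\infty).
\]
If the field is so strong that infinite depth is reached in finite time, we count this as $Y(t)\to\infty$.

The scatterer density is a Borel function $h:(0,\infty)\to[0,\infty)$. Collisions occur at rate $h(Y)$ per unit length, that is, at rate $h(Y)v(Y)$ per unit time. Our only assumption on $h$ is that $hv$ is bounded on bounded sets. At a collision the direction $\bu$ is replaced by a direction with law $k(\bu\cdot\bu')\sigma(d\bu')$, where the density $k$ is positive almost everywhere. The model of \cite{BR} is $k\equiv1$, and hard spheres give a multiple of $|\bu-\bu'|^{3-d}$. Put
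\[
Kf(\bu)=\int f(\bu')k(\bu\cdot\bu')\sigma(d\bu'),\qquad Q=I-K,\qquad
\gamma=\int(\bu\cdot\bu')k(\bu\cdot\bu')\sigma(d\bu').
\]
By Lemma \ref{kernel} there is $\delta\in(0,1]$ such that
\begin{equation}\label{gap}
\delta\Var_\sigma f\le\int fQf\,d\sigma\le2\Var_\sigma f,\qquad f\in L^2(\sigma).
\end{equation}

Following \cite{BR}, we call $Y$ \emph{neighborhood recurrent} if $\liminf_{t\to\infty}Y(t)=0$ a.s., and \emph{recurrent} if it a.s.\ visits every $y\ge0$ at arbitrarily large times. We call it \emph{transient} if $Y(t)\to\infty$ a.s. Our main result is the following.

\begin{theorem}\label{main}
Consider the gravitational case, with any $d\ge1$ and any $h$ and $k$ as above. If
\begin{equation}\label{test}
\int_1^\infty\frac{h(y)}{y^{(d-1)/2}}\,dy
\end{equation}
is finite, then $Y$ is transient. If it is infinite, then $Y$ is neighborhood recurrent and visits every $y>0$ at arbitrarily large times, and it is recurrent if and only if $d=1$.
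\end{theorem}

Thus the critical density $cy^{(d-3)/2}$ is neighborhood recurrent, and the classification does not depend on $k$. A density comparable to $y^{(d-3)/2}(\log y)^{-\beta}$ at infinity is neighborhood recurrent exactly when $\beta\le1$. The integral \eqref{test} appears in \cite{BR} as the scale function of a limiting diffusion. The theorem shows that it governs the flight process even when $h$ has long gaps and no diffusion approximation is available.

The test has a quantitative form. For $0<a<b$, start the particle at depth $a$ in a direction whose density is proportional to $\mu^+$ (the cosine law). Let $P(a,b)$ be the probability that $Y$ leaves $[a,b]$ through $b$. Put $\kappa_d=d\int\mu^+d\sigma$.

\begin{theorem}\label{ohm}
Let $d\ge2$ and let $v$ be non-decreasing. For all $h$ and all $0<a<b$,
\[
\frac12\ \le\ \frac1{P(a,b)}-(1-\gamma)\kappa_d\int_a^bh(y)\Big(\frac{v(a)}{v(y)}\Big)^{d-1}dy\ \le\ (3+\delta^{-1})\kappa_d .
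\]
\end{theorem}

For hard spheres in dimension three, $\gamma=0$, $\delta=1$ and $\kappa_3=3/4$, so the error lies between $1/2$ and $3$. This is a non-asymptotic version of Fick's law. For asymptotic versions in related models without a field, see \cite{BNPP,CPSV}.

If the speed is not monotone, the integral must be replaced by a series. For $a>0$ let
\begin{equation}\label{layers}
I_j(a)=\Big\{y\ge a:\ j\le\int_a^yh<j+1\Big\},\qquad
\Sigma(a)=\sum_{j\ge0}\ \sup_{I_j(a)}v^{1-d},
\end{equation}
where empty layers contribute zero. Finiteness of $\Sigma(a)$ does not depend on $a$, since beyond both starting depths each layer of one partition is covered by two layers of the other.

\begin{theorem}\label{field}
Let $d\ge2$ and let $v$, $h$ and $k$ be arbitrary as above. If $\Sigma(1)<\infty$, then $Y$ is transient. If $\Sigma(1)=\infty$, then $\liminf_{t\to\infty} Y(t)=0$ and $\limsup_{t\to\infty} Y(t)=\infty$, a.s.\ on the event that at least one collision occurs.
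\end{theorem}

The last event has probability $1-\exp(-\int_0^\infty h)$. To see that the series is needed, take $h\equiv1$ and choose $v$ with $\int_1^\infty v^{1-d}<\infty$ but $v(j)=1$ for all integers $j\ge1$. Then $\int_1^\infty hv^{1-d}$ is finite and yet $Y$ is neighborhood recurrent.

Finally, we decide when the particle returns close to its starting \emph{point}. Consider the gravitational case and a single flight started at depth $y$ in a uniform direction. Let $Z\in\R^{d-1}$ be its horizontal displacement and $Y_1$ its final depth, with $Y_1=\infty$ if it never ends. For $R\ge1$ define
\[
S(R)=1+\int_1^R\frac{h(y)}{y^{(d-1)/2}}dy,\qquad
M(R)=1+\int_0^R\E_y\big[|Z|^2;\,Y_1\le R\big]\,h(y)y^{(d-1)/2}dy.
\]
These functions depend only on $h$ and $d$.

\begin{theorem}\label{full}
Consider the gravitational case, with any $d\ge2$, $h$ and $k$. If
\begin{equation}\label{fulltest}
\int_1^\infty\frac{dS(y)}{(S(y)M(y))^{(d-1)/2}}
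\end{equation}
is infinite, then $\liminf_{t\to\infty}|\bX(t)|=0$ a.s. Otherwise $|\bX(t)|\to\infty$ a.s.
\end{theorem}

\begin{corollary}\label{power}
Suppose in addition that $h(y)\asymp y^\lambda$ for large $y$, where $\lambda\in\R$. Then $\liminf|\bX(t)|=0$ a.s.\ if $d=2$ and $\lambda\ge1/2$, or if $d=3$ and $\lambda\ge2$. In all other cases $|\bX(t)|\to\infty$ a.s.
\end{corollary}

All of these results concern the flight process. We make no claim about the Lorentz gas with scatterers of fixed size.

Section \ref{overview} explains the method and treats $d=1$. Section \ref{general} contains the estimates for $d\ge2$, from which Theorems \ref{main}--\ref{field} are derived in Section \ref{proofs}. Theorem \ref{full} and its corollary are proved in Section \ref{trajectory}. The appendix collects the facts we use about $K$.

\section{An overview of the method}\label{overview}

The proof in \cite{BR} expands the moments of one flight and applies Lamperti's criteria \cite{L60}. For rough $h$ there is no such expansion. We instead treat a slab as an electrical resistor. The crossing probability determines a conserved flux $J$, which equals the energy dissipated by collisions plus two boundary terms. Lower bounds on the dissipation give lower bounds on the resistance $1/J$, and trial flows give upper bounds.

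This strategy is classical for reversible chains \cite{Ly83} and has non-reversible versions \cite{GL14}. Variational principles based on the even and odd parts of a solution are well known in neutron transport \cite{V61,B69}. What is needed here is a suitable trial flow. The flow suggested by the diffusion approximation is proportional to $\mu$, but the field focuses trajectories and only collisions can spread them out again. That flow is therefore too costly where $h$ is small. We use a flow that relaxes towards it at rate $h$. The cost of the lag is a telescoping integral, bounded uniformly in $h$.

Throughout, $\tau(y)=\int_0^yh$. The \emph{optical thickness} of an interval is the integral of $h$ over it, and the \emph{optical length} of a path is the integral of $h$ with respect to arc length. For $0<a<b$ and $y\in[a,b]$, let $F(y,\mu)=F_{a,b}(y,\mu)$ be the probability that $Y$, started from the state $(y,\mu)$, enters $(b,\infty)$ before $[0,a)$. Then
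\begin{equation}\label{bc}
F(a,\mu)=0\quad(\mu<0),\qquad F(b,\mu)=1\quad(\mu>0).
\end{equation}
Let $z_s=(y_s,\mu_s)$ be a free trajectory in the slab, parametrized by arc length, and put $H_s=\int_0^sh(y_r)dr$. Conditioning on the first collision gives
\[
F(z_0)=e^{-H_s}F(z_s)+\int_0^se^{-H_r}h(y_r)KF(z_r)\,dr.
\]
Hence $F(z_s)$ is Lipschitz in $s$, and
\begin{equation}\label{harm}
\frac{d}{ds}F(z_s)=h(y_s)QF(z_s)\quad\text{for a.e. }s.
\end{equation}

\subsection{Motion in one dimension}

When $d=1$ the resistance can be computed exactly.

\begin{proof}[Proof of Theorem \ref{main} for $d=1$]
A collision reverses the direction with probability $\theta=(1-\gamma)/2\in(0,1)$. With $F_\pm=F(\cdot,\pm1)$, equation \eqref{harm} reads $F_+'=F_-'=\theta h(F_+-F_-)$. So $F_+-F_-$ is constant, and it equals $P(a,b)$ by \eqref{bc}. Integrating $F_+'$ gives
\[
1/P(a,b)=1+\theta\int_a^bh .
\]
After any collision at depth less than $b$, the particle falls straight to depth $b$ with probability at least $\min(\theta,1-\theta)e^{-\tau(b)}$. Hence $Y$ is unbounded. If $\tau(\infty)<\infty$, the same bound with $b=\infty$ shows that there are finitely many collisions, and $Y\to\infty$. If $\tau(\infty)=\infty$, then $P(1,b)\to0$, so each downward passage through depth $1$ is followed by an upward one. Each upward passage continues to depth $0$ with probability at least $e^{-\tau(1)}$. Thus $Y$ is recurrent.
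\end{proof}

\section{The general model}\label{general}

From now on $d\ge2$. Put $A=v^{d-1}$ and
\[
\av f_y=A(y)\int f(y,\mu)\,\sigma(d\bu).
\]
The horizontal speed $p=v(y)\sqrt{1-\mu^2}$ is constant between collisions. For $p<v(y)$ write $f_\pm(y,p)=f(y,\pm\sqrt{1-p^2/v(y)^2})$. Under $\sigma$ the variable $\mu$ has density $c_d(1-\mu^2)^{(d-3)/2}$, so
\begin{equation}\label{pcoord}
\av f_y=c_d\int_0^{v(y)}\frac{f_+(y,p)+f_-(y,p)}{\sqrt{1-p^2/v(y)^2}}\,p^{d-2}dp .
\end{equation}

\subsection{Basic estimates}

Fix $0<a<b$. We call a bounded Borel function $f$ on $[a,b]\times[-1,1]$ \emph{admissible} if there is a bounded Borel function $Tf$ such that, for a.e.\ $p$, $f$ is absolutely continuous along the free trajectories with horizontal speed $p$, with arc length derivative $Tf$. Products of admissible functions are admissible and obey the product rule. By \eqref{harm}, $F$ is admissible and $TF=hQF$.

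\begin{lemma}\label{green}
If $f$ is admissible, then $y\mapsto\av{\mu f}_y$ is absolutely continuous with derivative $\av{Tf}_y$.
\end{lemma}

\begin{proof}
By Sard's theorem, a.e.\ $p>0$ is a regular value of $v$ different from $v(a)$ and $v(b)$. For such $p$ the set $\{y\in[a,b]:v(y)>p\}$ is a finite union of intervals. Since $dy/ds=\mu$, on each of them
\[
\partial_y(f_+-f_-)=\frac{(Tf)_++(Tf)_-}{\sqrt{1-p^2/v^2}} .
\]
At an endpoint where $v=p$ the trajectory turns around, so $f_+-f_-\to0$ there. Hence $f_+-f_-$, extended by zero to $\{v\le p\}$, is absolutely continuous on $[a,b]$. Integrate between two depths and then against $c_dp^{d-2}dp$, and apply \eqref{pcoord} and Fubini's theorem.
\end{proof}

\begin{lemma}\label{energy}
The flux $J=\av{\mu F}_y$ does not depend on $y$, and $J=\kappa_dA(a)P(a,b)/d$. With $D(y)=\av{FQF}_y$,
\begin{equation}\label{eqenergy}
J=\int_a^bhD\,dy+\tfrac12\av{|\mu|F^2}_a+\tfrac12\av{|\mu|(1-F)^2}_b .
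\end{equation}
\end{lemma}

\begin{proof}
Since $\av{QF}_y=0$, Lemma \ref{green} shows that $J$ is constant. Its value at $a$ follows from \eqref{bc}. The same lemma applied to $F^2$ gives $\av{\mu F^2}_b-\av{\mu F^2}_a=2\int_a^bhD$. Finally, \eqref{bc} gives $\av{\mu F^2}_a=\av{|\mu|F^2}_a$ and
\[
\av{\mu F^2}_b=2J+\av{\mu(1-F)^2}_b=2J-\av{|\mu|(1-F)^2}_b.\qedhere
\]
\end{proof}

The next lemma is the form of Thomson's principle that we need.

\begin{lemma}\label{thomson}
Let $\psi$ be admissible and odd in $\mu$, with $\av{\mu\psi}_y\equiv1$. Suppose that $T\psi=h\eta$, where $\eta$ is bounded and even in $\mu$ and $\av\eta_y\equiv0$. Then $J>0$ and
\[
\frac1J\le\int_a^bh\big(\av{\psi Q\psi}_y+\delta^{-1}\av{\eta^2}_y\big)dy+\av{\psi^2}_a+\av{\psi^2}_b .
\]
\end{lemma}

\begin{proof}
By \eqref{gap}, for each $y$ there is a mean zero function $\chi$ with $Q\chi=\eta$, and $\av{\chi Q\chi}_y\le\delta^{-1}\av{\eta^2}_y$. Since $Q$ preserves parity in $\mu$, $\chi$ is even and $\av{\psi Q\chi}_y=0$. Lemma \ref{green} applied to $\psi F$ gives
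\[
1=\int_a^bh\av{(\psi+\chi)QF}_y\,dy+\av{\mu\psi F}_a+\av{\mu\psi(1-F)}_b .
\]
By \eqref{bc} each boundary term involves only one hemisphere, and $\psi^2$ is even. Hence $\av{\mu\psi F}_a^2\le\av{\psi^2}_a\cdot\frac12\av{|\mu|F^2}_a$, and similarly at $b$. The claim follows from the Cauchy-Schwarz inequality and \eqref{eqenergy}.
\end{proof}

Our trial flows have the form $\psi=\sgn(\mu)G(y,p)$, where $G$ is bounded, uniformly Lipschitz in $y$, and zero for $p\ge v(y)$. Such a function is continuous at turning points, so it is admissible with $T\psi=|\mu|\partial_yG$. The flows will be mixtures of the following beams. For $r>0$ let
\[
\psi_r=\frac d{r^{d-1}}\sgn(\mu)\sqrt{(1-p^2/r^2)^+},\qquad\beta_r=\one_{\{p<r\}} .
\]

\begin{lemma}\label{beam}
If $v(y)\ge r$, then $\av{\mu\psi_r}_y=1$, $\av{\psi_r^2}_y\le d/r^{d-1}$ and $\av{\beta_r}_y\le r^{d-1}$.
\end{lemma}

\begin{proof}
Regard the three quantities as functions of the number $v(y)\in[r,\infty)$. By \eqref{pcoord} the first is constant and the other two are decreasing. When $v(y)=r$ we have $\psi_r=(d/A(y))\mu$ and $\beta_r=1$ a.e. Since $\int\mu^2d\sigma=1/d$, all three relations are then equalities.
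\end{proof}

Let $a=y_0<\dots<y_{N-1}$ be those left endpoints of the layers $I_j(a)$ that are less than $b$, and let $y_N=b$. Each interval $L_j=[y_j,y_{j+1}]$ has optical thickness one, except that the last may be thinner. Let $r_j=\min_{L_j}v$.

\begin{proposition}\label{series}
There is a constant $C$, depending only on $d$ and $\delta$, such that
\[
C^{-1}\sum_{j<N}r_j^{1-d}\le\frac1J\le C\sum_{j<N}r_j^{1-d}.
\]
In particular, $\lim_{b\to\infty}J>0$ if and only if $\Sigma(a)<\infty$.
\end{proposition}

\begin{proof}
For the upper bound let $\rho_0=r_0$, $\rho_N=r_{N-1}$, and $\rho_j=\min(r_{j-1},r_j)$ for $0<j<N$. On $L_j$ put
\[
\psi=(1-\theta)\psi_{\rho_j}+\theta\psi_{\rho_{j+1}},\qquad\theta=\tau(y)-\tau(y_j)\in[0,1].
\]
The definitions agree at common endpoints. By Lemma \ref{beam}, the hypotheses of Lemma \ref{thomson} hold with $\eta=\mu(\psi_{\rho_{j+1}}-\psi_{\rho_j})$ on $L_j$. Moreover, $\av{\psi^2}_y$ and $\av{\eta^2}_y$ are at most $2d(\rho_j^{1-d}+\rho_{j+1}^{1-d})$ there. Summing over $j$ gives the upper bound.

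For the lower bound fix $j$, write $r=r_j$, and let $\Phi(y)=\av{\mu\beta_rF}_y$ for $y\in L_j$. At a point where $v=r$ we have $\Phi=J$. Since $T\beta_r=0$, Lemma \ref{green} gives $\Phi'=h\av{\beta_rQF}_y$. Since $\av{\mu\beta_r}_y=0$, we may subtract any function of $y$ from $F$ in the definition of $\Phi$. Therefore \eqref{gap} and Lemma \ref{beam} give
\[
|\Phi'|\le h\,(2r^{d-1}D)^{1/2},\qquad
\Phi^2\le\delta^{-1}r^{d-1}D,
\]
and also $\Phi(b)^2\le r^{d-1}\av{|\mu|(1-F)^2}_b$ if $j=N-1$. For every $y\in L_j$ we have $J\le|\Phi(y)|+\int_{L_j}|\Phi'|$. Average this against $h(y)dy$ if $j<N-1$, and take $y=b$ if $j=N-1$. By the Cauchy-Schwarz inequality,
\[
J^2r_j^{1-d}\le C\int_{L_j}hD\,dy+C\,\one_{\{j=N-1\}}\av{|\mu|(1-F)^2}_b .
\]
Sum over $j$ and use \eqref{eqenergy}.
\end{proof}

\subsection{Collisions at bounded depth}

Two lemmas convert crossing estimates into almost sure statements.

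\begin{lemma}\label{steep}
Let $0<\eps<n<m$. There is $c>0$ such that, given the past up to a collision at depth less than $n$, the flight that follows this collision
\begin{enumerate}
\item visits $[0,\eps]$ with probability at least $c$;
\item reaches depth $m$ with probability at least $c$;
\item ends at a depth whose law dominates $c\,h(z)\one_{[n,m]}(z)dz$;
\item never ends with probability at least $c$, provided that $\tau(\infty)<\infty$ and $\inf_{[1,\infty)}v>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the depth of the collision. Since $v$ is increasing near $0$, the ratio $v(y)/v(z)$ is bounded over $0<y<n$ and $\min(y,\eps)\le z\le m$. So there are fixed caps around the two vertical directions such that a flight started in either cap has $|\mu|\ge1/2$ while its depth remains in this range. By Lemma \ref{kernel}, each cap is chosen with probability bounded below, whatever the incoming direction. Such a flight has optical length at most $2\tau(m)$ in this range, and its collision rate per unit depth is $h/|\mu|\ge h$. This gives 1--3. Under the hypotheses of 4 the argument applies with $m=\infty$.
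\end{proof}

After each collision the conditional law of $p$ is absolutely continuous. Hence
\begin{equation}\label{ac}
\text{after the first collision, $p$ a.s.\ avoids any given Lebesgue null set.}
\end{equation}
In particular, $p$ is then a positive regular value of $v$. Let $E_n$ be the event that there are infinitely many collisions at depths less than $n$.

\begin{lemma}\label{dichotomy}
Almost surely, $\liminf Y=0$ and $\limsup Y=\infty$ on $\bigcup_nE_n$, and $Y\to\infty$ on the complement.
\end{lemma}

\begin{proof}
The first claim follows from parts 1 and 2 of Lemma \ref{steep} and L\'evy's zero-one law. Now suppose that no $E_n$ occurs.

If there are infinitely many collisions, their depths tend to infinity. In this case, for each $n$ there is $m$ with $\int_n^mh>0$. If $\liminf Y<n$, then $[n,m]$ is crossed infinitely often, and each crossing adds at least $\int_n^mh$ to the compensator of the number of collisions in $[n,m]$. That number is then a.s.\ infinite, a contradiction. So $Y\to\infty$.

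If there is no collision, the particle falls vertically and $Y\to\infty$. Finally, suppose there is a last collision, at depth $y$. Almost surely $y$ is in the support of $h(z)dz$, and the subsequent value of $p$ is regular and less than $v(y)$. If the component of $\{v>p\}$ containing $y$ were bounded, the last flight would traverse it periodically and have infinite optical length, which has probability zero. So the component is unbounded and $Y\to\infty$.
\end{proof}

\section{Arbitrary scatterer density: proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{ohm}]
For $y\in[a,b]$ let $m_y$ be the probability measure on $[a,y]$ that has an atom of mass $e^{\tau(a)-\tau(y)}$ at $a$ and density $h(z)e^{\tau(z)-\tau(y)}$ on $(a,y)$. Define
\[
\psi(y,\cdot)=\int\psi_{v(z)}(y,\cdot)\,m_y(dz),\qquad
w(y)=\int\frac{m_y(dz)}{A(z)},\qquad
\zeta=\psi-\frac d{A}\,\mu .
\]
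Since $v$ is non-decreasing, Lemma \ref{beam} applies to each beam in the mixture. Thus $\av{\mu\psi}_y=1$, $\av{\mu\zeta}_y=0$, and $\av{\psi^2}_y\le d\cdot w(y)$ by Jensen's inequality. Differentiating the mixtures in $y$ with $p$ fixed gives
\[
T\psi=-h\mu\zeta,\qquad w'=h(1/A-w).
\]
So Lemma \ref{thomson} applies with $\eta=-\mu\zeta$. By orthogonality, $\av{\zeta^2}_y=\av{\psi^2}_y-d/A\le d\cdot(w-1/A)$, and therefore
\[
\int_a^bh\av{\zeta^2}_y\,dy\le d\cdot(w(a)-w(b)).
\]
Since $Q\mu=(1-\gamma)\mu$, we also have $\av{\psi Q\psi}_y\le(1-\gamma)d/A+2\av{\zeta^2}_y$. Lemma \ref{thomson} and $w(a)=1/A(a)$ now give
\begin{align*}
\frac1{Jd}&\le(1-\gamma)\int_a^b\frac hA+(2+\delta^{-1})(w(a)-w(b))+w(a)+w(b)\\
&\le(1-\gamma)\int_a^b\frac hA+\frac{3+\delta^{-1}}{A(a)} .
\end{align*}

For the opposite bound, projecting $F$ on the eigenfunction $\mu$ of $Q$ gives $D\ge(1-\gamma)J^2d/A$. By \eqref{bc} and the Cauchy-Schwarz inequality, $J^2\le\av{\mu^+}_a\av{|\mu|F^2}_a$. Inserting both inequalities in \eqref{eqenergy} yields
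\[
\frac1{Jd}\ge(1-\gamma)\int_a^b\frac hA+\frac1{2\kappa_dA(a)} .
\]
Multiply the two bounds by $\kappa_dA(a)$ and use Lemma \ref{energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
For an integer $n\ge1$ let $F_n$ be the decreasing limit of $F_{n,b}$ as $b\to\infty$. This is the probability that $Y$ is unbounded and never enters $[0,n)$. By bounded convergence and Proposition \ref{series}, $\av{\mu F_n}_y$ is constant for $y\ge n$, and it is positive exactly when $\Sigma(1)<\infty$.

Suppose that $\Sigma(1)<\infty$. We claim that each collision at depth less than $n$ is the last such collision with conditional probability bounded below. If $\tau(\infty)<\infty$, the last layer in \eqref{layers} is unbounded, so $\inf_{[1,\infty)}v>0$ and part 4 of Lemma \ref{steep} proves the claim. Otherwise choose $m$ with $\int_n^mh>0$. For each $z\ge n$ the function $F_n(z,\cdot)$ has positive flux, so $\min_\bu KF_n(z,\bu)>0$ by Lemma \ref{kernel}. By part 3 of Lemma \ref{steep}, the probability in question is at least
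\[
c\int_n^mh(z)\min_\bu KF_n(z,\bu)\,dz>0 .
\]
Hence $\P(E_n)=0$ for all $n$, and $Y\to\infty$ by Lemma \ref{dichotomy}.

Suppose that $\Sigma(1)=\infty$. Then $F_n(n,\mu)=0$ for a.e.\ $\mu>0$. By \eqref{ac}, after the first collision all visits to depth $n$ are isolated crossings, and every downward crossing has $F_n(n,\mu)=0$. By the strong Markov property, a.s.\ none of them is followed by escape to infinity within $[n,\infty)$. If a collision occurs and $Y\to\infty$, however, the last visit to any sufficiently large integer depth is such a crossing. This event therefore has probability zero, and Lemma \ref{dichotomy} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d\ge2$]
Since $v$ is increasing, comparing each layer with the preceding one gives
\[
\int_1^\infty hv^{1-d}\le\Sigma(1)\le v(1)^{1-d}+\int_1^\infty hv^{1-d}.
\]
If \eqref{test} is infinite then $\tau(\infty)=\infty$, so a collision occurs a.s. Now apply Theorem \ref{field} and the continuity of $Y$. After the first collision $v(Y)\ge p>0$, so depth $0$ is never revisited.
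\end{proof}

\section{The full trajectory: Theorem \ref{full}}\label{trajectory}

We first reduce to uniform reflection, by a comparison of resolvents in the spirit of \cite{Se03}. We then take a Fourier transform in the horizontal variable. Fourier criteria for lattice walks in stratified media were developed by Br\'emont \cite{Br16}. An additional difficulty here is that a flight can be as long as its depth.

Changing $g$ only rescales time, so we take $v(y)=\sqrt y$ and $A(y)=y^{(d-1)/2}$. If $S$ is bounded, then \eqref{fulltest} is finite and $Y\to\infty$ by Theorem \ref{main}. We therefore assume that $S(\infty)=\infty$, so that $\tau(\infty)=\infty$. Constants $c,C>0$ may now depend on $d$, $h$ and $k$.

\subsection{Reduction to uniform reflection}

Let $\pi(dy)=h(y)A(y)dy$ and $\Pi=dx\,\pi(dy)\,\sigma(d\bu)$. A free parabola is determined by its horizontal velocity $\bp\in\R^{d-1}$ and the horizontal position $x_0$ of its apex. The apex has depth $q=|\bp|^2$, and at depth $y$
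\begin{equation}\label{parabola}
|x-x_0|=2\sqrt{q(y-q)}\le y .
\end{equation}
Let $t\in\R$ denote signed optical length from the apex. On each hemisphere $A|\mu|\sigma(d\bu)$ is a constant multiple of $d\bp$, and $|dt|=h\,|dy|/|\mu|$. Thus
\begin{equation}\label{liouville}
\Pi=c\,dx_0\,d\bp\,dt .
\end{equation}
A flight adds a standard exponential variable to $t$. Its transition operator $Uf(t)=\int_0^\infty e^{-r}f(t+r)dr$ therefore preserves $\Pi$. Since $f=Uf-\partial_tUf$, for real $f\in L^2(\Pi)$ we have
\begin{equation}\label{U}
(f,Uf)=\|Uf\|^2 .
\end{equation}
The positions and outgoing directions at successive collisions form a Markov chain with transition operator $UK$ and invariant measure $\Pi$. We identify a set $B$ of positions with $B\times\bS^{d-1}$, and for bounded $B$ we put
\[
\cG(B)=\sum_{j\ge1}\big(\one_B,(UK)^j\one_B\big).
\]

\begin{lemma}\label{compare}
Whether $\cG(B)$ is finite does not depend on $k$.
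\end{lemma}

\begin{proof}
For $0<s<1$ let $w=\sum_{j\ge0}(sUK)^jU\one_B$ and $V=I-sK$. Define $w_0$ and $V_0$ in the same way for $k\equiv1$. By \eqref{gap}, $\delta V_0\le V\le2V_0$. Since $K\one_B=\one_B$, the quantity $\alpha^2=(\one_B,w)$ increases to $\cG(B)$ as $s\uparrow1$. Define $\alpha_0$ likewise.

We have $w=U(\one_B+w-Vw)$, so \eqref{U} gives $\alpha^2=(w,Vw)$. Similarly $\alpha_0^2=(w_0,V_0w_0)$. Applying \eqref{U} to the difference of the equations for $w$ and $w_0$ gives $(Vw-V_0w_0,w-w_0)=0$. Hence
\[
\alpha^2+\alpha_0^2=(Vw,w_0)+(V_0w_0,w)\le(\sqrt2+\delta^{-1/2})\,\alpha\alpha_0 .
\]
So $\alpha$ and $\alpha_0$ are comparable, uniformly in $s$.
\end{proof}

Consider the flights from a point $(x,y)$ with $y>0$. The map from direction and duration $(\bu,r)$ to final position is smooth, and its Jacobian $(v(y)r)^{d-1}|v(y)-gru_d|$ is nonzero a.e. Solving a quadratic equation for $r^2$ shows that its image is $\{(x',y'):|x'-x|^2\le4yy'\}$. So if the direction has a positive density, the law of the next collision point is equivalent to the restriction of $dx'\pi(dy')$ to this paraboloid. In particular, $Z$ has a density. Any two such paraboloids meet in a set of positive measure, because $\pi$ has unbounded support. It follows that the three-step law of the chain, from any state, is equivalent to $\Pi$.

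\begin{lemma}\label{zeroone}
Let $B$ be bounded with $\Pi(B)>0$. If $\cG(B)<\infty$, there are a.s.\ finitely many collisions in $B$. If $\cG(B')=\infty$ for all $B'\subset B$ with $\Pi(B')>0$, there are a.s.\ infinitely many.
\end{lemma}

\begin{proof}
The probability $f$ of finitely many collisions in $B$ is harmonic for the chain. By the preceding remark, each of $f$ and $1-f$ is either identically zero or everywhere positive. If $\cG(B)<\infty$, then $f=1$ a.e.\ on $B$, and so $f\equiv1$.

For the second claim, suppose that $f>0$. Then the chain started from $\Pi|_B$ has a last visit to $B$ with positive probability. Since $\Pi$ is invariant, the probability $e(\bx,\bu)$ of no further visit is not a.e.\ zero on $B$. By Lemma \ref{kernel}, there are $\eps>0$ and a set $B'\subset B$ of positive measure on which $\min_\bu Ke(\bx,\bu)\ge\eps$. Each collision in $B'$ is then the last one there with conditional probability at least $\eps$. So $\cG(B')\le\Pi(B')/\eps$, a contradiction.
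\end{proof}

\subsection{Fourier estimates}

In this subsection $k\equiv1$. Let $\nu$ be the distribution of a flight whose initial depth $Y_0$ has distribution $\pi$ and whose initial direction is uniform. By \eqref{liouville}, in terms of the optical coordinates $t<t'$ of its endpoints,
\begin{equation}\label{nu}
\nu=c\,e^{-(t'-t)}\,d\bp\,dt\,dt' .
\end{equation}
The map $(t,t')\mapsto(-t',-t)$ preserves $\nu$ and $Z$, and exchanges $Y_0$ and $Y_1$. Orthogonal transformations of $\bp$, and hence of $Z$, also preserve $\nu$. By \eqref{parabola}, $|Z|\le Y_0+Y_1$. Since $\pi$ has no atoms, $M$ is finite and continuous.

The Fourier transform in $x$ turns the transition operator of the collision points into the real self-adjoint contractions $P_\xi f(y)=\E_y[\cos(\xi\cdot Z)f(Y_1)]$ of $L^2(\pi)$. Their Dirichlet forms are
\[
\cE_\xi(f)=(f,f-P_\xi f)_\pi=\frac12\int\big|e^{i\xi\cdot Z}f(Y_1)-f(Y_0)\big|^2d\nu .
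\]
Apply Plancherel's theorem and the spectral theorem to $(I-sP_\xi)^{-1}$, and let $s\uparrow1$. This gives
\begin{equation}\label{plancherel}
\Pi(B)+\cG(B)=c\int_{\R^{d-1}}\Gamma_B(\xi)\,d\xi,\qquad
\Gamma_B(\xi)=\sup_{f\ne0}\frac{|(\widehat{\one_B}(\xi,\cdot),f)_\pi|^2}{\cE_\xi(f)} .
\end{equation}
For small $\xi\ne0$ let $R_\xi$ be the least $R\ge1$ with $S(R)M(R)=|\xi|^{-2}$. Note that $R_\xi\to\infty$ as $\xi\to0$. We will compare $\Gamma_B(\xi)$ with $S(R_\xi)$.

\begin{lemma}\label{lower}
If $B$ is bounded and $\Pi(B)>0$, then $\Gamma_B(\xi)\ge c_BS(R_\xi)$ for small $\xi$, with $c_B>0$.
\end{lemma}

\begin{proof}
Write $R=R_\xi$ and take $f=(1-S/S(R))^+$, where $S=1$ on $(0,1)$. Along a parabola, $|\partial_tf|\le\varphi:=\one_{[1,R]}/(S(R)A)$. Hence $|f(Y_1)-f(Y_0)|^2\le(t'-t)\int_t^{t'}\varphi^2$. Integrating against \eqref{nu} and using $\int_0^\infty r^2e^{-r}dr=2$, we get
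\[
\cE_0(f)\le\int\varphi^2d\pi\le1/S(R).
\]
Therefore
\[
\cE_\xi(f)=\cE_0(f)+\int(1-\cos\xi\cdot Z)f(Y_0)f(Y_1)\,d\nu\le\frac1{S(R)}+|\xi|^2M(R)=\frac2{S(R)} .
\]
The numerator in \eqref{plancherel} tends to $\Pi(B)^2$ as $\xi\to0$.
\end{proof}

For the upper bound put $B_n=\{|x|\le n,\ 0<y\le n\}$ and
\[
W(R,\xi)=\int\sin^2(\xi\cdot Z)\one_{\{Y_0\le R\}}\,d\nu .
\]
Write $I_j=I_j(1)$ for $j\ge0$ and $I_{-1}=(0,1)$. A flight started at depth $y$ with $\mu\ge1/2$ keeps $\mu\ge1/2$. So its final depth has density at least
\begin{equation}\label{down}
h(z)e^{-2(\tau(z)-\tau(y))},\qquad z>y .
\end{equation}

\begin{lemma}\label{upper}
Let $n\ge1$ and let $b_n$ be the Fourier transform of $\one_{\{|x|\le n\}}$. For all $R\ge1$ and $\xi\neq0$,
\[
\Gamma_{B_n}(\xi)\le C_n|b_n(\xi)|^2\big(S(R)+1/W(R,\xi)\big).
\]
\end{lemma}

\begin{proof}
Since $\widehat{\one_{B_n}}=b_n(\xi)\one_{\{y\le n\}}$ and $P_\xi$ is real, it suffices to consider real $f$. Put $\phi=|f|$ and, for $j\ge0$,
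\[
\phi_j=\int_{I_j}\phi h\,dy,\qquad e_j=\int_{I_{j-1}}(\phi-\phi_j)^2d\pi .
\]
By Jensen's inequality and \eqref{down}, $\sum_je_j\le C\cE_0(\phi)\le C\cE_\xi(f)$. For $j\ge1$ the Cauchy-Schwarz inequality gives $(\phi_{j-1}-\phi_j)^2\le e_j\int_{I_{j-1}}h/A$. A second application shows that $(\phi_j-\phi_0)^2\le CS(R)\cE_\xi(f)$ whenever $I_{j-1}$ meets $(0,R]$. Consequently, for every measure $m\le\pi$ on $(0,R]$, with total mass $|m|$,
\begin{equation}\label{poincare}
\int(\phi-\phi_0)^2dm\le C\big(1+|m|S(R)\big)\cE_\xi(f).
\end{equation}

Take $m(dy)=\E_y[\sin^2(\xi\cdot Z)]\one_{\{y\le R\}}\pi(dy)$, which has mass $W(R,\xi)$. For real $f_0,f_1$ we have $|e^{i\theta}f_1-f_0|^2\ge f_0^2\sin^2\theta$, so $\int\phi^2dm\le2\cE_\xi(f)$. Together with \eqref{poincare} this gives
\[
\phi_0^2\le C\big(S(R)+1/W(R,\xi)\big)\cE_\xi(f).
\]
Finally, \eqref{poincare} for the restriction of $\pi$ to $(0,n]$ gives $(\int_0^n\phi\,d\pi)^2\le C_n(\phi_0^2+\cE_\xi(f))$.
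\end{proof}

The next lemma deals with long flights. For $r\ge1$ let $r^+$ be the least number with $\int_r^{r^+}h=1$. Then $S(r^+)\le S(r)+1\le2S(r)$.

\begin{lemma}\label{long}
For small $\xi$ we have $W(R_\xi^+,\xi)\ge c/S(R_\xi)$.
\end{lemma}

\begin{proof}
Write $R=R_\xi$ and $\rho=1/(2|\xi|)$, and assume that $\rho\ge512$. If $Y_0,Y_1\le\rho$, then $|\xi\cdot Z|\le1$ and $\sin^2(\xi\cdot Z)\ge(\xi\cdot Z)^2/2$. By rotation invariance,
\begin{equation}\label{short}
W(r,\xi)\ge c|\xi|^2(M(r)-1),\qquad1\le r\le\rho .
\end{equation}
Since $M(R)-1\ge cM(R)$ for large $R$, this proves the lemma when $R\le\rho$. Assume that $R>\rho$, and consider the three intervals $[r/8,r]$ with $r\in\{\rho,\rho/8,\rho/64\}$.

\emph{Case 1: all three have optical thickness greater than $3$.} Let $N$ be the number of layers $I_j$ that meet the middle interval. These layers and their neighbors lie in $[\rho/512,\rho]$, so $N\le\int_1^\rho h\le A(\rho)S(R)$. Their lengths $|I_j|$ add up to at least $c\rho$. For each of them, consider the flights that start in $I_{j-1}$ with $1/2\le\mu\le3/4$ and end in $I_{j+1}$. By \eqref{down} these have $\nu$-measure at least $cA(\rho)$. They have $p^2\ge c\rho$, and so $|Z|\ge c|I_j|$. Hence
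\[
M(\rho)-1\ge cA(\rho)\sum_j|I_j|^2\ge\frac{cA(\rho)\rho^2}N\ge\frac{c\rho^2}{S(R)},
\]
and \eqref{short} with $r=\rho$ proves the claim.

\emph{Case 2: one of them, $[r/8,r]$, has optical thickness at most $3$.} Consider flights that start at a depth $y\in[r,r^+]$, rise to an apex of depth $q\in[r/8,r/4]$, and end on the way down at a depth $y'\in[r,r^+]$. Their optical length is at most
\[
H(q)=2\int_q^{r^+}h(z)(1-q/z)^{-1/2}dz .
\]
For $z\ge r/8$ we have $\frac8r\int_{r/8}^{z\wedge r/4}(1-q/z)^{-1/2}dq\le8$, as one sees by treating $z\le r/2$ and $z>r/2$ separately. So the mean of $H$ over $[r/8,r/4]$ is at most $64$, and $H\le256$ on at least three quarters of this interval.

Write $\bp=\sqrt q\,\omega$ with $\omega\in\bS^{d-2}$. By \eqref{parabola}, $Z=\ell(q)\omega$, where
\[
\ell(q)=2\sqrt{q(y-q)}+2\sqrt{q(y'-q)} .
\]
Since $y,y'\ge4q$, we have $\ell'(q)\asymp(\sqrt y+\sqrt{y'})/\sqrt r$ with absolute constants. Fix $y$, $y'$ and $\omega$ with $|\xi\cdot\omega|\ge|\xi|/2$. As $q$ runs through $[r/8,r/4]$, the phase $\xi\cdot Z$ moves monotonically through an interval of length at least $c|\xi|r\ge c/128$, at a speed that varies by a bounded factor. Hence $\sin^2(\xi\cdot Z)$ is bounded below by a positive constant on at least three quarters of the range of $q$. Both bounds hold together on at least half of the range.

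By \eqref{nu}, on these flights $\nu$ dominates
\[
c\,e^{-H(q)}q^{(d-3)/2}dq\,d\omega\,h(y)dy\,h(y')dy' .
\]
Since $r^+\le R^+$, integration gives $W(R^+,\xi)\ge cA(r)\ge c/S(R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}]
Fix a small $\xi_0>0$. Since $R_\xi>y$ exactly when $S(y)M(y)<|\xi|^{-2}$, Fubini's theorem gives
\begin{equation}\label{fubini}
\int_{|\xi|\le\xi_0}(S(R_\xi)-1)\,d\xi=c\int_1^\infty\min\{\xi_0,(SM)^{-1/2}\}^{d-1}dS .
\end{equation}
This is finite if and only if \eqref{fulltest} is finite.

Suppose that it is infinite. By \eqref{plancherel} and Lemmas \ref{lower} and \ref{compare}, $\cG(B)=\infty$ for every $k$ and every bounded $B$ of positive measure. By Lemma \ref{zeroone}, for each $\eps>0$ there are a.s.\ infinitely many collisions in $\{|x|<\eps,\ y\in I_0\}$. After each of them, as in Lemma \ref{steep}, a nearly vertical flight comes within $3\eps$ of the origin with probability bounded below. Thus $\liminf|\bX(t)|=0$ a.s.

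Suppose that \eqref{fubini} is finite. Lemmas \ref{upper} and \ref{long} give $\Gamma_{B_n}(\xi)\le C_nS(R_\xi)$ for $|\xi|\le\xi_0$. For the remaining frequencies, fix $R\ge1$ with $\pi((0,R])>0$. Since $Z$ has a density, $W(R,\cdot)$ is continuous and positive away from $0$, and it tends to $\pi((0,R])/2$ at infinity by the Riemann-Lebesgue lemma. So $\Gamma_{B_n}\le C_n|b_n|^2$ for $|\xi|\ge\xi_0$, and this bound is integrable. Hence $\cG(B_n)<\infty$. By Lemmas \ref{compare} and \ref{zeroone}, for every $k$ there are a.s.\ finitely many collisions in each $B_n$.

Given $n$, choose $m$ with $\int_n^mh\ge1$. By \eqref{parabola}, whenever the particle is in $B_n$ its next collision lies in $B_{2n+m}$ with conditional probability at least $1-e^{-1}$. L\'evy's zero-one law shows that the set of times spent in $B_n$ is a.s.\ bounded. Thus $|\bX(t)|\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
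If $d\ge4$, then \eqref{fulltest} is at most $\int S^{-3/2}dS<\infty$. It is also finite when $S$ is bounded. So let $d\in\{2,3\}$ and $\alpha:=(d-1)/2-\lambda\le1$, which implies $\lambda\ge-1/2$.

We claim that $\E_y[|Z|^2;Y_1\le y]\asymp y^{-2\lambda}$ for large $y$. The length $L$ of the flight satisfies $\P_y(L>s)\le\exp(-cy^\lambda s)$ for $s\le y/2$, and $|Z|\le4\min(L,y/2)$ on $\{Y_1\le y\}$. This gives the upper bound. With probability bounded below, the initial direction has $-3/4\le\mu\le-1/2$ and $y^{-\lambda}\le L\le2y^{-\lambda}$. The direction then changes by $O(L/y)=o(1)$, which gives the lower bound.

By the symmetry of $\nu$, $M(R)-1=2\int_0^R\E_y[|Z|^2;Y_1\le y]\pi(dy)$. Hence
\[
M(R)\asymp1+\int_1^Ry^\alpha dy,\qquad S(R)\asymp1+\int_1^Ry^{-\alpha}dy .
\]
If $|\alpha|<1$, then $SM\asymp y^2$, and \eqref{fulltest} diverges exactly when $\alpha\le2-d$. If $|\alpha|=1$, then $SM\asymp y^2\log y$, and it converges for $\alpha=1$ and diverges for $\alpha=-1$. If $\alpha<-1$, then $M$ is bounded and it diverges. So divergence is equivalent to $\alpha\le2-d$, which is the stated condition.
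\end{proof}

\appendix
\section{Reflection kernels}

\begin{lemma}\label{kernel}
The operator $K$ is a self-adjoint contraction of $L^2(\sigma)$ that commutes with orthogonal transformations. It satisfies $K\mu=\gamma\mu$ and \eqref{gap}. If $f\ge0$ is bounded and not a.e.\ zero, then $Kf$ is continuous and $\min Kf>0$.
\end{lemma}

\begin{proof}
The first statement follows from the form of the kernel. By symmetry the mean outgoing direction is $\gamma\bu$, so $K\mu=\gamma\mu$. Choose continuous $k_n$ with $\int|k-k_n|(\bu\cdot\bu')\sigma(d\bu')\to0$. The corresponding operators converge to $K$ in norm, both on $L^2(\sigma)$ and on bounded functions. So $K$ is compact on $L^2(\sigma)$ and maps bounded functions to continuous ones. Positivity of $k$ now gives the last statement. It also shows that
\[
\int fQf\,d\sigma=\frac12\iint(f(\bu)-f(\bu'))^2k(\bu\cdot\bu')\,\sigma(d\bu)\sigma(d\bu')
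\]
vanishes only for constant $f$. So $1$ is a simple isolated eigenvalue of $K$, and \eqref{gap} follows.
\end{proof}

For reflection from a hard sphere in dimension $d\ge2$, let $\Theta$ be the angle between $\bu'$ and $-\bu$. The impact parameter is uniform in the unit ball of $\R^{d-1}$ and has length $\sin(\Theta/2)$. Thus $\P(\Theta\le\theta)=\sin^{d-1}(\theta/2)$, as computed in the appendix of \cite{BR}. Dividing the density of $\Theta$ by $\sin^{d-2}\theta$ shows that $k$ is proportional to $\cos^{3-d}(\theta/2)$, and hence to $|\bu-\bu'|^{3-d}$. This is positive a.e., so all of our results apply, with $\gamma=-\E\cos\Theta=(d-3)/(d+1)$.

\end{document}
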